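\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm,geometry,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\allowdisplaybreaks

\begin{document}
\onehalfspacing

\title{The maximum degree of sparse vertex cutsets\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessy, Rauch, Rautenbach, and Souza proved that large graphs of maximum degree $\Delta$ have a vertex cutset inducing a subgraph of maximum degree at most $\Delta-3$. They asked whether $3$ can be replaced by a function tending to infinity with $\Delta$. We improve their bound to $\Delta-4$ for every $\Delta\geq 6$, which is exactly the range where this is possible. We also answer their question in the negative: there are arbitrarily large connected graphs of maximum degree at most $\Delta$ in which every vertex cutset induces a subgraph of maximum degree $\Delta-O(1)$.\\[3mm]
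{\bf Keywords:} Sparse cutset; fragile graph; total domination
\end{abstract}

\section{Introduction}

By a theorem of Chen and Yu \cite{chyu}, a graph of order $n$ with fewer than $2n-3$ edges can be disconnected by removing an independent set. Recent work relaxes independence and asks for cutsets that induce forests \cite{chrara}, graphs of small degeneracy \cite{harara}, or graphs of small chromatic number \cite{aubobofopi}. Bessy, Rauch, Rautenbach, and Souza \cite{beraraso} introduced the variant studied here, in which the sparsity of both the graph and the cutset is measured by the maximum degree.

All graphs in this paper are finite and simple. A set $S$ of vertices of a graph $G$ is a {\it cutset} if its removal leaves a disconnected graph, and $\Delta_G(S)$ is the maximum degree of the induced subgraph $G[S]$. For a set $B$ of vertices, $N(B)$ is the set of vertices outside of $B$ that have a neighbor in $B$, and $N[B]=B\cup N(B)$. The main result and the open problem of \cite{beraraso} are as follows.

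\begin{theorem}[Bessy et al.~\cite{beraraso}]\label{thm:old}
For $\Delta\geq 3$, every connected graph $G$ with at least $2\Delta+4$ vertices and maximum degree at most $\Delta$ has a cutset $S$ with $|S|\leq\Delta$ and $\Delta_G(S)\leq \Delta-3$.
\end{theorem}

For $\Delta\geq 3$, let $f(\Delta)$ be the largest integer such that every sufficiently large connected graph $G$ of maximum degree at most $\Delta$ has a cutset $S$ with $\Delta_G(S)\leq\Delta-f(\Delta)$.

\begin{problem}[Bessy et al.~\cite{beraraso}]\label{problem}
Does $f(\Delta)$ tend to infinity with $\Delta$?
\end{problem}

Theorem \ref{thm:old} gives $f(\Delta)\geq 3$, and constructions in \cite{beraraso} show that $f(3)=f(4)=f(5)=3$ and $f(\Delta)=O(\sqrt{\Delta}\log\Delta)$. Aubian et al.~\cite{aubobofopi} adapted the last construction to the chromatic number of cutsets. We are not aware of an earlier proof that $f(\Delta)>3$ for some $\Delta$, or of an earlier solution of Problem \ref{problem}.

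We first lower the degree bound of Theorem \ref{thm:old} for all remaining values of $\Delta$. The proofs are collected in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every integer $\Delta\geq 6$, every connected graph $G$ of order at least $c\Delta^2$ and maximum degree at most $\Delta$ has a cutset $S$ with
\begin{equation}\label{e:main}
\Delta_G(S)\leq \Delta-4.
\end{equation}
\end{theorem}

Since $f(5)=3$, the hypothesis $\Delta\geq 6$ cannot be weakened. Every cutset of the $6$-regular graph $C_n^3$ contains three consecutive vertices of the cycle, and these form a triangle. Hence (\ref{e:main}) is tight for $\Delta=6$, and $f(6)=4$.

For slightly larger $\Delta$, we also control the order of the cutset.

\begin{theorem}\label{thm:small}
For every integer $\Delta\geq 10$, every connected graph $G$ of order at least $11\Delta^2$ and maximum degree at most $\Delta$ has a cutset $S$ with $|S|\leq 4\Delta^2$ and $\Delta_G(S)\leq\Delta-4$.
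\end{theorem}

The next statement shows that, for $\Delta\geq 7$, the bound $|S|\leq\Delta$ of Theorem \ref{thm:old} must be given up in order to obtain (\ref{e:main}).

\begin{proposition}\label{prop:order}
For every integer $\Delta\geq 6$, there are arbitrarily large connected $\Delta$-regular graphs $G$ in which every cutset $S$ with $\Delta_G(S)\leq\Delta-4$ has order at least $2\Delta-6$.
\end{proposition}

Our last result solves Problem \ref{problem}. It shows that (\ref{e:main}) is optimal up to an absolute additive constant, even for cutsets of unrestricted order.

\begin{theorem}\label{thm:negative}
For every integer $\Delta\geq 3$, there are arbitrarily large connected graphs $G$ of maximum degree at most $\Delta$ in which every cutset $S$ satisfies $\Delta_G(S)\geq\Delta-4361$.
\end{theorem}

Altogether,
$$4\leq f(\Delta)\leq 4361\quad\mbox{for every $\Delta\geq 6$.}$$
We did not optimize the upper bound, and we leave the exact value of $f(\Delta)$ for $\Delta\geq 7$ open.

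The proofs of Theorems \ref{thm:main} and \ref{thm:small} use the basic move of \cite{beraraso}, which replaces a vertex of large degree within a cutset by its neighbors on one side. In \cite{beraraso} this move never enlarges the cutset, which forces termination. In our setting the cutset may grow, and we analyze the structure left behind by a long sequence of moves. For Theorem \ref{thm:main} we measure progress with the cyclomatic number, as in the usual lower bound for feedback vertex sets \cite{beva}. Theorem \ref{thm:negative} rests on a construction of large regular graphs in which all total dominating sets are connected. For the related view of total and connected dominating sets as transversals of neighborhoods and of cutsets, see Chiarelli and Milani\v{c} \cite{chmi}.

\section{Proofs}\label{sec:proofs}

In the first two proofs, a cutset is {\it good} if it satisfies (\ref{e:main}). A cutset $S$ that is not good contains a vertex with at least $\Delta-3$ neighbors in $S$. A {\it partner} of a vertex $y$ is a neighbor of $y$ that has at least $\Delta-3$ common neighbors with $y$. If the neighborhood of $y$ is a cutset that is not good, then $y$ has a partner.

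\begin{proof}[Proof of Theorem~\ref{thm:main}]
The proof of Theorem \ref{thm:small} below is independent of the present one, and it covers all but finitely many $\Delta$. It therefore suffices to fix $\Delta\geq 6$, to consider a connected graph $G$ of order $n\geq\Delta+2$ and maximum degree at most $\Delta$ without a good cutset, and to show that $n=O(1)$. Here $O(1)$ denotes a quantity whose absolute value is bounded in terms of $\Delta$. Note that every vertex of $G$ has a partner.

Fix a vertex $u$. A set $B$ of vertices is {\it admissible} if $u\notin N[B]$ and every vertex in $N(B)$ has a neighbor outside of $N[B]$. Let $G_B=G[N[B]]$. For a graph $H$ with $\kappa$ components, let $\mu(H)=|E(H)|-|V(H)|+\kappa$. This number does not increase when passing to a subgraph, and it drops by one when an edge of a cycle is deleted. Let
$$\psi(B)=\mu(G_B)+|E(G_B)|-|V(G_B)|-(\Delta-2)|B|.$$
If $B'\subseteq B$, $D=N[B]\setminus N[B']$, and $e(D)$ is the number of edges of $G_B$ incident with $D$, then
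\begin{equation}\label{e:diff}
\psi(B)-\psi(B')=\big(\mu(G_B)-\mu(G_{B'})\big)+\big(e(D)-|D|\big)-(\Delta-2)|B\setminus B'|.
\end{equation}
A non-empty admissible set $B$ is {\it reducible} if it has an admissible subset $B'$ with $|B\setminus B'|\leq 2$ and $\psi(B')<\psi(B)$, and it is {\it irreducible} otherwise.

If $B$ is admissible and $B'=B\setminus\{x\}$ for some $x\in B$, then $D$ consists of the vertices in $N(B)$ whose only neighbor in $B$ is $x$, together with $x$ itself if $x$ has no neighbor in $B$. In particular, $B'$ is admissible whenever $D$ is not empty.

\begin{claim}\label{c:one}
Let $B$ be irreducible, let $v\in N(B)$ have at least two neighbors in $B$, and let $x$ be one of them.
\begin{itemize}
\item[(a)] If $Q$ is a set of neighbors of $v$ in $N(B)$ whose only neighbor in $B$ is $x$, then $2|Q|\leq\Delta-2$. In case of equality, all vertices in $Q$ have degree $2$ in $G_B$.
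\item[(b)] If $v$ is a partner of $x$, then $x$ has a neighbor in $B$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim \ref{c:one}]
Let $B'=B\setminus\{x\}$, and note that $v\notin D$. Let $Q'$ be the set of common neighbors $w$ of $v$ and $x$ for which $D$ intersects $\{w,x\}$. In (a) we have $Q\subseteq Q'\cap D$, and if (b) fails, then $x\in D$ and $|Q'|\geq\Delta-3$. So we may assume that $Q'\neq\emptyset$, and then $B'$ is admissible.

No edge $xw$ with $w\in Q'$ belongs to $G_{B'}$. Deleting these edges from the triangles $vxw$ one at a time shows that $\mu(G_B)-\mu(G_{B'})\geq|Q'|$. The following $|D|+|Q'|$ edges are distinct and incident with $D$:
\begin{itemize}
\item the edges $wx$ for $w\in D\setminus\{x\}$, and the edge $xv$ if $x\in D$;
\item for every $w\in Q'$, the edge $vw$ if $w\in D$, and the edge $xw$ otherwise.
\end{itemize}
Now (\ref{e:diff}) and irreducibility give $2|Q'|\leq\Delta-2$. A third edge of $G_B$ at a vertex in $Q$ would not be in this list and would make the inequality strict. This proves (a), and (b) follows from $2(\Delta-3)>\Delta-2$.
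\end{proof}

\begin{claim}\label{c:two}
If $B$ is irreducible, then there is a vertex $v\in N(B)$ with exactly one neighbor outside of $N[B]$, exactly $\Delta-3$ neighbors in $N(B)$, and exactly two neighbors $x$ and $y$ in $B$, such that $B'=B\setminus\{x,y\}$ and $F=N[B]\setminus(N[B']\cup\{v\})$ have the following properties.
\begin{itemize}
\item $B'$ is admissible and $\psi(B')=\psi(B)$.
\item No vertex in $F$ lies on a cycle of $G_B-v$.
\item Every $w\in F$ has a neighbor $w^+\in\{x,y\}$ such that the edges $ww^+$ are distinct and are the only edges of $G_B-v$ incident with $F$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim \ref{c:two}]
Let $C$ be the vertex set of a component of $G[B]$. The cutset $N(C)$ contains a vertex $v_C$ with at least $\Delta-3$ neighbors in $N(C)$. Thus $v_C$ has at least $\Delta-2$ neighbors in the connected graph $G[N[C]]-v_C$.

Suppose that $v_C$ has only one neighbor $x$ in $B$, and apply (\ref{e:diff}) to the admissible set $B\setminus\{x\}$. Since $v_C\in D$, the value of $\mu$ drops by at least $\Delta-3$. The edges $wx$ for $w\in D\setminus\{x\}$ and the edges between $v_C$ and $N(C)$ show that $e(D)-|D|\geq\Delta-4$. Hence $\psi$ drops by at least $\Delta-5>0$, a contradiction. It follows that every $v_C$ has the stated numbers of neighbors.

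Next, suppose that every $v_C$ is a cutvertex of $G_B$. Then $v_C$ has a neighbor $y_C\in B\setminus C$ such that $v_Cy_C$ is a bridge of $G_B$. Let $K_C$ be the component of $G_B-v_Cy_C$ containing $y_C$, and choose $C$ such that $K_C$ has minimum order. Let $C'$ be the vertex set of the component of $G[B]$ containing $y_C$. We have $N[C']\subseteq V(K_C)\cup\{v_C\}$, and $v_C$ has only one neighbor in $K_C$. Therefore $v_{C'}\neq v_C$, and both $v_{C'}$ and $y_{C'}$ lie in $K_C$. Since $y_C$ is joined to $v_{C'}$ through $C'$, the graph $K_{C'}$ avoids $y_C$. So it is a subgraph of $K_C-y_C$, contradicting the choice of $C$.

Hence some $v=v_C$ is not a cutvertex of $G_B$. The corresponding set $B'$ is admissible, because $x$ and $y$ are adjacent to $v\notin N[B']$. Let $K$ be the component of $G_B-v$ containing the $\Delta-1$ neighbors of $v$ in $G_B$. Every vertex in $F\setminus\{x,y\}$ lies in $N(B)$ and is adjacent to $x$ or $y$, so $F\subseteq V(K)$. The vertex $v$ contributes $\Delta-2$ to each of the first two terms of (\ref{e:diff}). Writing $e_K(F)$ for the number of edges of $K$ incident with $F$, we obtain
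\begin{equation}\label{e:K}
0\geq\psi(B)-\psi(B')=\big(\mu(K)-\mu(K-F)\big)+\big(e_K(F)-|F|\big).
\end{equation}
As $K$ is connected, $e_K(F)\geq|F|$ unless $K$ is a tree with vertex set $F$. Consequently, no vertex in $F$ lies on a cycle of $K$.

If $x\in F$, then every triangle of $G$ containing $x$ contains $v$, so the partner of $x$ is $v$. The same holds for $y$. Suppose that both $x$ and $y$ are in $F$. If they are not adjacent, then both are adjacent to all $\Delta-3$ neighbors of $v$ in $N(B)$. If they are adjacent, then each is adjacent to at least $\Delta-4$ of these vertices, and they share one of them since $2(\Delta-4)>\Delta-3$. In both cases $x$ lies on a cycle of $K$, a contradiction.

So we may assume that $y\notin F$. If $x\in F$, then Claim \ref{c:one}(b) shows that $x$ is adjacent to $y$. Thus every $w\in F$ has a neighbor $w^+\in\{x,y\}$, and the edges $ww^+$ are distinct. By (\ref{e:K}), we have $e_K(F)=|F|$ and $\psi(B')=\psi(B)$.
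\end{proof}

Starting from $B_0=V(G)\setminus N[\{u\}]$, we construct admissible sets $B_0\supsetneq B_1\supsetneq\ldots\supsetneq B_k=\emptyset$. If $B_{i-1}$ is reducible, then $B_i$ is a subset witnessing this. Otherwise $B_i$ is given by Claim \ref{c:two}, and step $i$ is {\it regular}. In this case, the vertex $v$ of that claim is the {\it pivot} $v_i$. The two vertices in $B_{i-1}\setminus B_i$ are {\it siblings}; they are the {\it children} of $v_i$, and $v_i$ is their {\it parent}. Pivots are ordered by their indices.

Since $G$ is connected, $G_{B_0}$ has at most $|N(B_0)|$ components. Together with $2|E(G_{B_0})|\leq\Delta|N[B_0]|$, this gives $\psi(B_0)\leq(\Delta-1)|N(B_0)|\leq\Delta^2$. As $\psi(\emptyset)=0$, at most $\Delta^2$ steps are not regular. Let $X$ be the set of vertices without a parent. Then $|X|=O(1)$, and there are $(n-|X|)/2$ pivots. Moreover, only $O(1)$ vertices lie within any fixed distance of $X$.

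For a vertex $w$, let
$$\alpha(w)=\min\{i:w\notin B_i\}\quad\mbox{and}\quad\omega(w)=\min\{i:w\notin N[B_i]\}.$$
Then $w\in N(B_i)$ if and only if $\alpha(w)\leq i<\omega(w)$, and $\omega(w)$ is the maximum of $\alpha$ on the closed neighborhood of $w$. Also, $\alpha(v_i)<\omega(v_i)=i$.

Let $Y$ be the set of non-pivots $w$ for which $\omega(w)$ is a regular step. Every non-pivot at distance at least $2$ from $X$ lies in $Y$. For $w\in Y$, Claim \ref{c:two} provides a neighbor $w^+$ with $\alpha(w^+)=\omega(w)$. We call $w^+$ the {\it successor} of $w$, and $w$ a {\it predecessor} of $w^+$. We need three observations.
\begin{itemize}
\item[($O_1$)] The neighbors of a pivot $v_j\notin X$ are its parent, its two children, and $\Delta-3$ {\it old} neighbors $w$, which satisfy $\alpha(w)<j\leq\omega(w)$. In particular, $\alpha(w)\leq j\leq\omega(w)$ for every non-pivot $w$ adjacent to $v_j$.
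\item[($O_2$)] Old neighbors and successors are not pivots.
\item[($O_3$)] $G[Y]$ is a forest, and each of its edges equals $ww^+$ for exactly one of its ends $w$.
\end{itemize}
The first is immediate from Claim \ref{c:two}. For ($O_2$), recall that a pivot $v_h$ has only one neighbor outside of $N[B_{h-1}]$. An old neighbor of $v_j$ has two neighbors outside of $N[B_j]$, namely $v_j$ and a vertex outside of $N[B_{j-1}]$. Likewise, if $\omega(w)=j$, then $w^+$ has the two neighbors $v_j$ and $w$ outside of $N[B_j]$. So neither vertex can become a pivot later. For ($O_3$), take a cycle or an edge of $G[Y]$, and apply Claim \ref{c:two} to the step given by the smallest value of $\omega$ on it. Furthermore, if two vertices were successors of each other, then they would have the same value of $\omega$, contradicting the distinctness of the edges in Claim \ref{c:two}.

Let $Y^*$ be the set of non-pivots at distance at least $3$ from $X$. Then $|Y^*|=n/2+O(1)$, and every neighbor of a vertex in $Y^*$ is outside of $X$ and is a pivot or lies in $Y$.

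\begin{claim}\label{c:three}
If $y\in Y^*$, then $\Delta=6$ and one of the following holds.
\begin{itemize}
\item[(I)] There is a pivot $z$ whose children are both pivots such that $y$ is adjacent to $z$, to its parent, and to both of its children.
\item[(II)] The vertex $y$ is adjacent to its sibling, and exactly two predecessors of $y$ are old neighbors of the parent of $y$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim \ref{c:three}]
Let $z$ be a partner of $y$. Suppose that $z\in Y$. By ($O_3$), we have $\{y,z\}=\{w,w^+\}$ for some $w$, and every common neighbor is a pivot $v_j$. By ($O_1$), it satisfies $\omega(w)=\alpha(w^+)\leq j\leq\omega(w)$. So there is at most one common neighbor, a contradiction. Hence $z$ is a pivot $v_j$, and $y$ is an old neighbor or a child of $z$.

First, let $y$ be an old neighbor of $z$. By ($O_1$), no old neighbor of $z$ is the successor of another one. By ($O_2$) and ($O_3$), it follows that $y$ is adjacent to no old neighbor of $z$. Hence $\Delta=6$, and $y$ is adjacent to the parent and to both children of $z$. A child of $z$ that is not a pivot cannot be a predecessor of $y$, since $\alpha(y)<j$, so it equals $y^+$. If there were such a child, then $\omega(y)=j$, and the other child would be a pivot $v_h$ with $h>\omega(y)$, contradicting ($O_1$). Thus (I) holds.

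Next, let $y$ be a child of $z$. The parent of $z$ lies outside of $N[B_{j-1}]$ and is not adjacent to $y$. Let $Q$ be the set of old neighbors of $z$ that are adjacent to $y$. Every $w\in Q$ lies in $Y$ and satisfies $\alpha(w)<j\leq\omega(y)$, so $w^+=y$ and $\omega(w)=j$. By Claim \ref{c:two}, the vertex $y$ is the only neighbor of $w$ in $B_{j-1}$. Apart from $Q$, only the sibling of $y$ can be a common neighbor of $y$ and $z$. Claim \ref{c:one}(a) now gives $\Delta-3\leq|Q|+1\leq\Delta/2$. Thus $\Delta=6$ and (II) holds.
\end{proof}

For $\Delta\geq 7$, Claim \ref{c:three} implies $Y^*=\emptyset$ and hence $n=O(1)$. From now on, let $\Delta=6$.

Let $Y_1$ be the set of vertices in $Y^*$ that satisfy (I), and let $Y_2=Y^*\setminus Y_1$. For $y\in Y_1$, fix four pivots as in (I), and call them the {\it claw} of $y$. For $y\in Y_2$, call the two predecessors in (II) {\it special}. Let $L$ be the set of vertices in $Y^*$ whose sibling also lies in $Y^*$, and let $z_s$ be the number of pivots with exactly $s$ children that are pivots. Since every pivot outside of $X$ has exactly one parent, $z_1+2z_2=z_0+z_1+z_2+O(1)$. A pivot $z$ as in (I) has only three non-pivot neighbors. Therefore
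\begin{equation}\label{e:count1}
|L|=2z_0+O(1)=2z_2+O(1)\quad\mbox{and}\quad|Y_1|\leq 3z_2.
\end{equation}

\begin{claim}\label{c:four}
$L\subseteq Y_1$, and the parent of every $y\in L$ is earlier than all pivots in the claw of $y$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:four}]
Let $y\in L\cap Y_1$. The parent of $y$ is the earliest pivot adjacent to $y$. None of its children is a pivot, whereas the earliest pivot in the claw has such a child. So the parent is earlier than the whole claw. In particular, the neighbors of $y$ are five pivots and $y^+$, and $y$ has no predecessor.

Suppose that $y\in L\cap Y_2$, and let $y'$ be its sibling. Their parent has only three old neighbors, so $y'$ cannot satisfy (II) as well. Hence $y'\in L\cap Y_1$. Since $y'$ is adjacent to $y$ and has no predecessor, $y$ is the successor of $y'$. Then $\omega(y')=\alpha(y)=\alpha(y')$, and by ($O_1$) the vertex $y'$ is adjacent to only one pivot, a contradiction.
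\end{proof}

By Claim \ref{c:four}, the sibling of every vertex in $Y_2$ at distance at least $4$ from $X$ is a pivot. Let $M$ be the set of vertices in $Y_1$ that are adjacent to a pivot later than all pivots in their claw. Since $\Delta=6$ and successors are not pivots, $L$ and $M$ are disjoint, and no vertex in $L\cup M$ has a predecessor.

\begin{claim}\label{c:five}
For all but $O(1)$ vertices $y\in Y_2$, both special predecessors of $y$ lie in $Y_2\cup M$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:five}]
We may assume that $y$ has distance at least $5$ from $X$. Let $v_j$ be its parent, and let $w_1,w_2\in Y^*$ be its special predecessors, so $\omega(w_1)=\omega(w_2)=j$. Among the pivots adjacent to $w_1$ or $w_2$, choose $t$ such that $i=\alpha(t)$ is maximum. By ($O_1$), we have $i<\omega(t)\leq j$.

Let $w\in\{w_1,w_2\}$. Some pivot $t'$ adjacent to $w$ satisfies $\alpha(t')\geq\alpha(w)$: take a child of the pivot $z$ from (I) if $w\in Y_1$, and the sibling of $w$ if $w\in Y_2$. Hence $\alpha(w)\leq i$. Every predecessor $w'$ of $w$ satisfies $\alpha(w')\leq\omega(w')=\alpha(w)\leq i$. It follows that $w_1,w_2,v_j,t\in N(B_i)$, and that $y$ is the only neighbor of $w_1$ and of $w_2$ in $B_i$. Both children of $v_j$ lie in $B_i$.

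The set $B_i$ is reducible for only $O(1)$ indices $i$. Each index arises from only $O(1)$ vertices $y$, because $y$ is within distance $2$ of $t\in B_{i-1}\setminus B_i$. So we may assume that $B_i$ is irreducible. The equality case of Claim \ref{c:one}(a), applied to $Q=\{w_1,w_2\}$, shows that $v_j$ and $y$ are the only neighbors of $w_1$ and $w_2$ in $N[B_i]$. Hence $t=v_j$ and $\alpha(v_j)=i$. If the sibling of $v_j$ is a pivot, then it lies in $N(B_i)$, so it is adjacent to neither $w_1$ nor $w_2$.

Now let $w\in\{w_1,w_2\}\cap Y_1$. By ($O_1$), the latest pivot adjacent to $w$ is $v_j$. The latest pivot in the claw of $w$ has a sibling that is a pivot adjacent to $w$, so it differs from $v_j$. Thus $w\in M$.
\end{proof}

There are $2|Y_2|$ distinct special predecessors, so Claim \ref{c:five} implies
\begin{equation}\label{e:count2}
|Y_2|\leq|M|+O(1).
\end{equation}
A vertex in $Y_1$ has at most one predecessor. All but $O(1)$ vertices in $Y_2$ are adjacent to two pivots, namely their parent and their sibling, and so have at most three predecessors. Since all but $O(1)$ vertices in $Y^*$ have their successor in $Y^*$, we obtain
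$$|Y_1|+|Y_2|\leq\big(|Y_1|-|L|-|M|\big)+3|Y_2|+O(1).$$
Together with (\ref{e:count2}), this gives $|L|\leq|M|+O(1)$. By (\ref{e:count1}),
$$4z_2\leq|L|+|M|+O(1)\leq|Y_1|+O(1)\leq 3z_2+O(1).$$
Hence $z_2=O(1)$. Now (\ref{e:count1}) and (\ref{e:count2}) yield $|Y^*|=O(1)$, and so $n=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that $G$ has no good cutset of order at most $4\Delta^2$. Then every vertex has a partner, and hence degree at least $\Delta-2$. Starting from any vertex $v_1$, we construct sets $U_i=\{v_1,\ldots,v_i\}$. Let
$$Y_i=N(U_i),\qquad R_i=V(G)\setminus N[U_i],\qquad S_i=N(R_i)\subseteq Y_i,$$
let $e_i$ be the number of edges between $U_i$ and $Y_i$, and let $\sigma_i=(\Delta-2)|Y_i|-e_i$. Note that $\sigma_1\leq\Delta(\Delta-3)$. We maintain $e_i\geq(\Delta-4)i$.

Suppose that $|Y_i|\leq 4\Delta^2$. Then $i\leq\frac{\Delta}{\Delta-4}|Y_i|<7\Delta^2$, so $R_i$ is not empty and $S_i$ is a cutset. Choose $v_{i+1}\in S_i$ with at least $\Delta-3$ neighbors in $S_i$. It has $a\geq 1$ neighbors in $U_i$, $b\geq 1$ neighbors in $R_i$, and $d$ neighbors in $Y_i\setminus S_i$, where $a+b+d\leq 3$. We have
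$$|Y_{i+1}|=|Y_i|+b-1\quad\mbox{and}\quad e_{i+1}\geq e_i+(\Delta-3)+b-a\geq e_i+\Delta-4.$$
Thus $\sigma_{i+1}\leq\sigma_i$ if $b=2$, and $\sigma_{i+1}\leq\sigma_i-(\Delta-4)$ if $b=1$.

The construction ends with sets $U=U_k$ and $Y=Y_k$ such that $|Y|>4\Delta^2$. Let $\beta$ be the number of steps with $b=1$. For $y\in Y$, let $r(y)$ be $\Delta$ minus the number of neighbors of $y$ in $U$. Then
\begin{equation}\label{e:sigma}
\sum_{y\in Y}\big(r(y)-2\big)=\sigma_k\leq\Delta(\Delta-3)-(\Delta-4)\beta.
\end{equation}

Let $\beta_1$ and $\beta_2$ count the steps with $a=2$ and with $d=1$, respectively, so $\beta_1+\beta_2\leq\beta$. A vertex in $U$ is {\it heavy} if it has at least $\Delta-5$ neighbors in $U$. A heavy vertex $v_{i+1}$ with $i\geq 1$ has at least $\Delta-8\geq 2$ neighbors in $S_i\cap U$. Each of these joins $U$ in a step with $a=2$, and $v_{i+1}$ is the later of its two neighbors that are already present. Hence there are at most $1+\beta_1/2$ heavy vertices.

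A vertex in $Y$ is {\it exceptional} if it is adjacent to a heavy vertex, or if it is a neighbor of some $v_{i+1}$ in $Y_i\setminus S_i$. The number of exceptional vertices is at most $5(1+\beta_1/2)+\beta_2\leq 5+5\beta/2$. A vertex $y\in Y$ is {\it light} if it is not exceptional and $r(y)\leq 2$. We show that every light vertex $y$ has $r(y)=2$ and a neighbor in $Y$ that is not light.

Let $y$ be light, and let $v_{i+1}$ be its last neighbor in $U$. Then $i\geq 1$ and $y\in Y_i$. As $y$ is not exceptional, it lies in $S_i$, so it has a neighbor $\bar y\in R_i$. By the choice of $v_{i+1}$, the vertex $\bar y$ is not in $U$, and the only possible common neighbor of $y$ and $\bar y$ in $U$ is $v_{i+1}$. Let $z$ be a partner of $y$. The vertices $y$ and $z$ have at least $\Delta-5$ common neighbors in $U$, and $z$ is not heavy. Hence $z\in Y\setminus\{\bar y\}$. So $r(y)=2$, and the neighbors of $y$ outside of $U$ are $z$ and $\bar y$.

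Suppose that $z$ is light too. Then its neighbors outside of $U$ are $y$ and $\bar z$. Each of $y$ and $z$ has $\Delta-2$ neighbors in $U$, and they share at least $\Delta-4$ of them. Let $W=N(\{y,z\})\cap U$. The cutset $N(\{y,z\})=W\cup\{\bar y,\bar z\}$ is not good, so it contains a vertex with at least $\Delta-5$ neighbors in $W$. However, no vertex in $W$ is heavy, and each of $\bar y$ and $\bar z$ has at most $1+2<\Delta-5$ neighbors in $W$. This contradiction shows that $z$ is not light.

It follows that $|Y|$ is at most the sum of $r(y)+1$ over the vertices $y\in Y$ that are not light. We have $r+1\leq 4(r-2)$ for $r\geq 3$, and $r+1\leq 4(r-2)+9$ for $r\geq 0$. Since light vertices contribute nothing to (\ref{e:sigma}), we obtain
$$|Y|\leq 4\Delta(\Delta-3)-4(\Delta-4)\beta+9\left(5+\frac{5\beta}{2}\right)<4\Delta^2,$$
where the last inequality uses $\Delta\geq 10$. This contradicts $|Y|>4\Delta^2$.
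\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Let $m=\Delta-3$, and let $\Gamma$ be a large $2m$-regular $2m$-edge-connected graph, for instance the $m$-th power of a long cycle. Replace every vertex of $\Gamma$ by a {\it block} consisting of two cycles of length $m$ with all edges between them. Realize the edges of $\Gamma$ by a perfect matching whose edges join the corresponding blocks. The resulting graph $G$ is connected and $\Delta$-regular.

Let $S$ be a cutset with $|S|<2m$. It contains no entire block and meets fewer than $2m$ matching edges. By the edge-connectivity of $\Gamma$, it must disconnect some block. Then $S$ contains one cycle of this block and a vertex of the other cycle, which gives $\Delta_G(S)\geq m=\Delta-3$.
\end{proof}

A set $W$ of vertices of a graph $H$ is {\it total dominating} if every vertex of $H$ has a neighbor in $W$. The following graphs are the main ingredient for Theorem \ref{thm:negative}.

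\begin{proposition}\label{prop:H}
There are arbitrarily large connected $534$-regular graphs $H$ such that every total dominating set of $H$ induces a connected subgraph, and at most $4361$ vertices are within distance $3$ of any given vertex.
\end{proposition}
\begin{proof}
Let $\ell\geq 7$, and let $H_0$ be the Cartesian product of $K_{3,3}$ and $C_\ell$. Its vertex set is $[6]\times\mathbb{Z}_\ell$, where $P=\{1,2,3\}$ and $Q=\{4,5,6\}$ are the partite sets of $K_{3,3}$. We call $[6]\times\{i\}$ {\it layer} $i$. For $a\in\{-1,0,1\}^6$ and $i\in\mathbb{Z}_\ell$, let $T(a,i)=\{(r,i+a_r):r\in[6]\}$. The following sets of six vertices are called {\it tests}:
\begin{itemize}
\item[($T_1$)] the sets $T(a,i)$ with $a\in\{0,1\}^6$;
\item[($T_2$)] the sets $T(a,i)$ where $a$ vanishes on $P$ or vanishes on $Q$;
\item[($T_3$)] the sets $P\times\{i,i+1\}$ and $Q\times\{i,i+1\}$.
\end{itemize}
Every test of the first two kinds has a unique representation $T(a,i)$ in which $a$ is either one of the $63$ vectors in $\{0,1\}^6\setminus\{(1,\ldots,1)\}$, or one of the $2\cdot 12$ vectors as in ($T_2$) that contain both $1$ and $-1$. For each of these $87$ vectors $a$, the sets $T(a,i)$ with $i\in\mathbb{Z}_\ell$ partition $V(H_0)$. Including ($T_3$), we see that every vertex lies in exactly $89$ tests, and that exactly $89$ tests belong to each index $i$.

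Let $H$ arise from $H_0$ as follows. Replace every vertex by $89$ pairwise non-adjacent copies, and join all copies of adjacent vertices. Then, for every test $T$, add a {\it test vertex} adjacent to all copies of the vertices in $T$. Test vertices have degree $6\cdot 89$ and copies have degree $5\cdot 89+89$, so $H$ is $534$-regular, and it is clearly connected. Each index $i$ accounts for the $6\cdot 89$ copies of the vertices in layer $i$ and for $89$ test vertices. The indices of adjacent vertices differ by at most one. Hence at most $7\cdot 7\cdot 89=4361$ vertices are within distance $3$ of a given vertex.

Let $W$ be a total dominating set of $H$, and let $W_0$ be the set of vertices of $H_0$ that have a copy in $W$. Since the test vertices are dominated, $W_0$ meets every test. For every $i$, there is some $r$ with
\begin{equation}\label{e:rail}
(r,i),(r,i+1)\in W_0,
\end{equation}
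because otherwise $W_0$ would miss a test of kind ($T_1$).

Call layer $i$ {\it intact} if $W_0$ meets both $P\times\{i\}$ and $Q\times\{i\}$. The vertices of $W_0$ in an intact layer induce a connected graph with at least one edge. Suppose that layer $i$ is not intact, say $W_0$ misses $Q\times\{i\}$. By ($T_2$), there is some $r\in P$ with
\begin{equation}\label{e:longrail}
(r,i-1),(r,i),(r,i+1)\in W_0.
\end{equation}
By ($T_3$), the set $W_0$ meets $Q\times\{i-1\}$ and $Q\times\{i+1\}$. So layers $i-1$ and $i+1$ are intact.

By (\ref{e:rail}) and (\ref{e:longrail}), all vertices of $W_0$ in intact layers belong to a single component $K$ of $H_0[W_0]$. Every edge of $H_0[W_0]$ has an end in an intact layer, so $K$ contains all edges of $H_0[W_0]$. Furthermore, $K$ meets every test. For ($T_1$), this follows from (\ref{e:rail}). For ($T_2$), it is clear if layer $i$ is intact, and it follows from (\ref{e:longrail}) otherwise. For ($T_3$), it holds because one of any two consecutive layers is intact.

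Since $K$ has an edge, the copies in $W$ of the vertices of $K$ induce a connected subgraph $K'$ of $H$. Every test vertex has a neighbor in $K'$. A copy in $W$ that is not in $K'$ is adjacent to no copy in $W$, so it is adjacent to a test vertex in $W$. Hence $H[W]$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $d=534$ and $q=4361$. For $\Delta\leq q$, long cycles suffice, so let $\Delta>q$ and $m=\lceil(\Delta-q)/d\rceil$. Take a graph $H$ from Proposition \ref{prop:H}. Let $G$ have vertex set $V(H)\times[m]$, where $(x,i)$ and $(y,j)$ are adjacent if
\begin{itemize}
\item $xy$ is an edge of $H$, or
\item $x=y$ and $|i-j|=1$, or
\item $x$ and $y$ have distance $2$ or $3$ in $H$, and $i=j$.
\end{itemize}
The graph $G$ is connected. Since $dm\leq\Delta-q+d-1$, its maximum degree is at most $dm+2+(q-1-d)\leq\Delta$.

Suppose that $G$ has a cutset $S$ with $\Delta_G(S)<\Delta-q\leq dm$. Color the vertices of $G-S$ with two colors such that both colors occur and every component is monochromatic. For $x\in V(H)$, let $V_x=\{x\}\times[m]$. Let $W$ be the set of all $x$ with $V_x\not\subseteq S$, and let $I$ be the set of vertices of $H$ that have no neighbor in $W$.

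If $x\in I$, then every vertex in $V_x$ has at least $dm$ neighbors in $S$. Hence $V_x\cap S=\emptyset$, so $x\in W$ and the path $G[V_x]$ is monochromatic. If $x\in W\setminus I$, then the vertices in $V_x\setminus S$ have a common neighbor in $G-S$, so they also have the same color. Give each $x\in W$ the color of $V_x\setminus S$. Both colors occur in $W$, and adjacent vertices in $W$ have the same color. Moreover,
\begin{equation}\label{e:near}
\mbox{$x\in I$ and $y\in W$ have the same color if their distance in $H$ is at most $3$.}
\end{equation}
Indeed, if $y\neq x$ and $(y,j)\notin S$, then $(y,j)$ is adjacent to $(x,j)\notin S$.

For every $x\in I$, choose a neighbor $x'$ in $H$, which lies outside of $W$, and give it the color of $x$. This is well defined by (\ref{e:near}), because $x'=y'$ implies that $x$ and $y$ are within distance $2$. The set $W'=W\cup\{x':x\in I\}$ is total dominating. If $x'$ is adjacent to some $y\in W$, or to $y'$ for some $y\in I$, then $x$ and $y$ are within distance $3$. By (\ref{e:near}), no edge of $H[W']$ joins vertices of different colors. Thus $H[W']$ is disconnected, contradicting the choice of $H$.
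\end{proof}

\end{document}
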